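\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\title{Pointwise spectral averaging\\ for Jacobi matrices with matrix entries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newtheorem{proposi}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\UM}{{\mathbb U}}
\newcommand{\EE}{{\bf E}}
\newcommand{\PP}{{\bf P}}
\newcommand{\Tr}{\mbox{\rm Tr}}
\newcommand{\Hh}{{\cal H}}
\newcommand{\Tt}{{\cal T}}
\newcommand{\Qq}{{\cal Q}}
\newcommand{\Dd}{{\cal D}}
\newcommand{\one}{{\bf 1}}
\newcommand{\nul}{{\bf 0}}
\newcommand{\im}{\Im m\,}

\begin{document}

\maketitle

\begin{abstract}
Averaging a truncated Jacobi matrix with matrix entries over its boundary conditions produces explicit densities which are known to converge weakly to the spectral measure of the half-line operator. For bounded off-diagonal entries and an arbitrary potential, we show that their logarithmic means converge almost everywhere to the density of the absolutely continuous part. The multiplicity of the absolutely continuous spectrum can thus be read off from the Dirichlet solutions, one energy at a time. For blocks of size at least two, the summation methods giving convergence in measure are characterized, and Ces\`aro means are not among them. A modified formula covers all limit point operators.
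\end{abstract}

\section{Introduction}

Carmona's formula \cite{Car,CL} writes the spectral measure of a half-line operator as a weak limit of inverse square norms of Dirichlet solutions. For Jacobi matrices with $L\times L$ matrix entries it was established in full generality by Sadel and Schulz-Baldes \cite[Theorems 2 and 3]{SSB}. They showed that the Haar average over the boundary condition at site $n$ has an explicit spectral density $f_n$, and that $f_n(E)\,dE$ converges weakly in the limit point case. The formula has been extended to operators with locally finite hopping \cite{Sad,BST}, where it yields sufficient conditions for absolutely continuous spectrum and for its full multiplicity. In all these works the limit is a weak one. It does not give the density at a given energy, and it does not separate the absolutely continuous from the singular part.

\vspace{.2cm}

Stronger modes of convergence have been studied mainly for scalar orthogonal polynomials on the circle. There the analogous approximants converge in measure only if the measure is singular or the recursion coefficients tend to zero \cite{Khr}. In the Szeg\H{o} class one has almost everywhere Ces\`aro asymptotics \cite{MNT,BN}, while the classical pointwise asymptotics can fail \cite{Den}. For general Jacobi matrices with $L=1$, the essential support of the absolutely continuous part is described by subordinacy theory and by the criterion of Last and Simon \cite{LS}, and boundary values of the Weyl function are encoded in a $2\times 2$ Christoffel-Darboux kernel \cite{ELS}. For $L>1$, a Last-Simon criterion with multiplicities is given in \cite{OC} for real symmetric off-diagonal entries that are bounded and have bounded inverses. A sufficient condition of subordinacy type is given in \cite{MS}.

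\vspace{.2cm}

This paper turns the formula of \cite{SSB} into a pointwise one. Theorem~\ref{theo-main} states that the logarithmic means of $f_n(E)$ converge almost everywhere to the absolutely continuous density, provided only that the off-diagonal entries are bounded. To our knowledge this is new even for scalar discrete Schr\"odinger operators. It leads to a necessary and sufficient criterion for each multiplicity (Corollary~\ref{coro-mult}), and to convergence in total variation wherever the spectrum is purely absolutely continuous (Corollary~\ref{coro-TV}). Theorem~\ref{theo-sharp} shows that the way of averaging is optimal for every $L\geq 2$. Whether Ces\`aro means suffice for $L=1$ is left open. For unbounded off-diagonal entries no summation method works for $f_n$ (Proposition~\ref{prop-unbounded}), but Theorem~\ref{theo-general} restores a pointwise formula for every limit point operator.

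\vspace{.2cm}

The proof has two ingredients. Truncations at very different lengths are almost orthogonal, which is exploited as in the almost sure central limit theorem \cite{LP}. The more delicate point is that the unbounded functions $f_n$ do not lose mass in narrow peaks. This is obtained from a quantitative variant of the converse to Zygmund's $L\log L$ theorem \cite[Chapter VII]{Zyg}, localized by stopping a Brownian motion as in \cite{BGS}. The probabilistic facts used are collected in an appendix.

\section{Setup and review of needed results}

\noindent {\bf Notations:} We set $\im A=\frac{1}{2\imath}(A-A^*)$ and let $\UM_L$ be the set of $L\times L$ matrices with $\im Z>\nul$. The Hardy space of the upper half-plane is $\Hh^2$, with the norm of $L^2(\RR)$. Scalar products are linear in the second argument, and $\|\cdot\|_{\rm tr}$, $\|\cdot\|_{\rm HS}$ are the trace and Hilbert-Schmidt norms. ``Almost everywhere'' refers to the Lebesgue measure $|\cdot|$, and convergence in measure is meant on bounded sets. The value of a constant $c$ may change from line to line.

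\subsection{The Jacobi matrix and its spectral measure}

Let $T_n$ be invertible and $V_n$ self-adjoint $L\times L$ matrices. On $\ell^2(\NN)\otimes\CC^L$ consider
$$
(H\phi)_n\;=\;T_{n+1}\phi_{n+1}+V_n\phi_n+T_n^*\phi_{n-1}\;,\qquad \phi_0=0\;.
$$
Throughout, $H$ is in the limit point case, that is, essentially self-adjoint on finitely supported sequences. This is automatic if $\sup_n\|T_n\|<\infty$. Let $\pi_n$ embed $\CC^L$ at site $n$. The matrix-valued spectral measure $\rho$ and its Lebesgue decomposition are given by
$$
\pi_1^*(H-z)^{-1}\pi_1\;=\;\int\frac{\rho(dE)}{E-z}\;,\qquad \rho(dE)\;=\;f(E)\,dE+\rho_{\rm s}(dE)\;.
$$
For almost every $E$ the boundary value of the left side exists and has imaginary part $\pi f(E)$. The rank of $f(E)$ is the multiplicity of the absolutely continuous spectrum \cite{GT}.

Let $P_n^z$ be the matrix solution of $HP=zP$ with $P_0^z=\nul$ and $P_1^z=\one$. These polynomials are orthonormal, $\int P_n^E\rho(dE)(P_m^E)^*=\delta_{n,m}\one$. As in \cite{SSB}, the first block column of the transfer matrix over $n$ sites is denoted by
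$$
\Phi_n^z\;=\;\binom{A_n^z}{C_n^z}\;=\;\binom{T_{n+1}P^z_{n+1}}{P_n^z}\;.
$$
The solution cut off at $n$, namely $P^z_{\leq n}=\sum_{k\leq n}\pi_kP_k^z$, satisfies
\begin{equation}
\label{eq-cut}
(H-z)\,P^z_{\leq n}\;=\;-\,\pi_nA_n^z+\pi_{n+1}T_{n+1}^*C_n^z\;.
\end{equation}

\subsection{The averaged spectral densities}

Let $H^n$ be the restriction of $H$ to the first $n$ sites, and $H^n_Z=H^n-\pi_nZ\pi_n^*$. Let $Z=Z^*$ be the Cayley transform of a Haar distributed unitary. By \cite[Theorems 2 and 3]{SSB}, the average of the spectral measure of $H^n_Z$ has the density
\begin{equation}
\label{eq-fn}
f_n(E)\;=\;\frac{1}{\pi}\,\bigl[(A_n^E)^*A_n^E+(C_n^E)^*C_n^E\bigr]^{-1}\;,
\end{equation}
and $\int_Jf_n\,dE\to\rho(J)$ for every interval $J$ whose endpoints are not eigenvalues. (The factor $1/\pi$ from Stieltjes inversion is not displayed in \cite{SSB}.)

This average amounts to setting $Z=\imath\one$, and we need the formula for all $Z\in\UM_L$. Put $Y=\im Z$. An eigenvector of $H^n_Z$ with eigenvalue in the closed upper half-plane would vanish at site $n$, and hence identically. Thus $R=(H^n_Z-z)^{-1}$ exists for $\im z\geq 0$, and
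\begin{equation}
\label{eq-ImR}
\im R\;=\;R\,(\pi_nY\pi_n^*+\im z)\,R^*\;.
\end{equation}
By \eqref{eq-cut}, $\pi_1^*R\,\pi_n=-(A_n^z+ZC_n^z)^{-1}$. For real energies this gives
\begin{equation}
\label{eq-density}
\im\,\pi_1^*(H^n_Z-E)^{-1}\pi_1\;=\;\bigl[(A_n^E+ZC_n^E)^*\,Y^{-1}(A_n^E+ZC_n^E)\bigr]^{-1}\;.
\end{equation}
For $Z=\imath\one$ this equals $\pi f_n(E)$, because $(C_n^E)^*A_n^E$ is self-adjoint.

\subsection{Absorption at the left boundary}

For $\lambda\geq 1$ and $\im x\geq 0$ set
\begin{equation}
\label{eq-trunc}
x^{(\lambda)}\;=\;\frac{x}{1-\imath x/\lambda}\;,\qquad\mbox{so that}\qquad |x-x^{(\lambda)}|\;\leq\;\frac{|x|^2}{\lambda}\;.
\end{equation}
The point $x^{(\lambda)}$ lies in the closed disc with center $\imath\lambda/2$ and radius $\lambda/2$. Applied to a Green function, this truncation corresponds to an absorbing perturbation. The resulting bounds are an instance of Kato smoothness \cite{Kat}.

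\begin{lemma}
\label{lem-Kato}
Let $D$ be the sum of a self-adjoint operator and a bounded operator with non-positive imaginary part, and let $\psi$ be a unit vector. For $z=E+\imath\epsilon$, $\epsilon>0$, set $R(z)=(D-\imath\lambda^{-1}\psi\psi^*-z)^{-1}$ and $h(z)=\langle\psi,(D-z)^{-1}\psi\rangle$.

\noindent {\rm (i)} $R(z)\psi=(1-\imath h(z)/\lambda)^{-1}(D-z)^{-1}\psi$. In particular, $\langle\psi,R(z)\psi\rangle=h(z)^{(\lambda)}$.

\noindent {\rm (ii)} For every vector $\phi$, both $\langle\phi,R(z)\psi\rangle$ and $\langle\psi,R(z)\phi\rangle$ belong to $\Hh^2$, with squared norm at most $\pi\lambda\|\phi\|^2$.

\noindent {\rm (iii)} $\|R(z)^*\psi\|^2\leq\lambda/\epsilon$ and $\int dE\,\|R(E+\imath\epsilon)\psi\|^2\leq\pi/\epsilon$.
\end{lemma}

\noindent {\bf Proof.} Item (i) is the resolvent identity. Write $R(z)=\imath\int_0^\infty dt\,e^{\imath zt}S_t$ with a contraction semigroup $S_t$. For $\phi$ in the domain, $\partial_t\|S_t\phi\|^2\leq-\frac{2}{\lambda}|\langle\psi,S_t\phi\rangle|^2$, and the same holds for $S_t^*$. Plancherel's theorem now gives (ii) and the second bound in (iii). The first one follows from $\epsilon\,RR^*\leq\im R$ and (i). \hfill $\Box$

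\section{Pointwise limit of the averaged densities}

\begin{theo}
\label{theo-main}
Suppose that $\sup_n\|T_n\|<\infty$. Then, for almost every $E\in\RR$,
\begin{equation}
\label{eq-main}
f(E)\;=\;\lim_{N\to\infty}\;\frac{1}{\pi\log N}\,\sum_{n=1}^N\;\frac{1}{n}\,\bigl[(A_n^E)^*A_n^E+(C_n^E)^*C_n^E\bigr]^{-1}\;.
\end{equation}
Moreover, $f(E)=\lim_{K\to\infty}\frac{1}{K}\sum_{k=1}^Kf_{2^k}(E)$ for almost every $E$.
\end{theo}

\noindent {\bf Remark 1} Nothing is assumed about $V_n$, $T_n^{-1}$ or the spectral type. Other self-adjoint boundary conditions on the left are included by changing $V_1$.

\vspace{.1cm}

\noindent {\bf Remark 2} An average over $n$ is needed already for $L=1$, $T_n=1$, $V_n=0$. At $E=2\cos\theta$ one then has $\pi f_n(E)=\sin^2\theta\,/\,(1-\cos\theta\,\cos(2n+1)\theta)$.

\vspace{.2cm}

For later use, the proof is carried out for a general sequence $Z_n\in\UM_L$ of boundary conditions. Let $Y_n=\im Z_n$ and assume
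\begin{equation}
\label{eq-Gamma}
\Gamma\;=\;\sup_n\,\|(H-\imath)^{-1}X_n\|^2_{\rm HS}\;<\;\infty\;,\qquad X_n=(\pi_{n+1}T_{n+1}^*+\pi_nZ_n^*)\,Y_n^{-1/2}\;.
\end{equation}
This holds for $Z_n=\imath\one$ if the $T_n$ are bounded. Fix a unit vector $v\in\CC^L$, let $\psi=\pi_1v$, and set
$$
g(z)\;=\;\langle\psi,(H-z)^{-1}\psi\rangle\;,\qquad g_n(z)\;=\;\langle\psi,(H^n_{Z_n}-z)^{-1}\psi\rangle\;.
$$
The function $g_n$ is rational of degree at most $nL$. On the closed upper half-plane it is bounded and has positive imaginary part. Also $|g(\imath)|\leq 1$ and $|g_n(\imath)|\leq 1$. Since the finitely supported sequences form a core, $g_n(z)\to g(z)$ for $\im z>0$. Finally let
$$
\tau_n\;=\;1+\sum_{k=2}^n\min\{1,\|T_k\|^{-1}\}\;\leq\;n\;.
$$
The first lemma expresses that the echo from site $n$ arrives essentially between the times $\tau_n$ and $nL$.

\begin{lemma}
\label{lem-orth}
Let $u_n(z)=g_n^{(\lambda)}(z)-g^{(\lambda)}(z+\imath/\tau_n)$. With $c$ depending only on $L$,
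$$
|\langle u_n,u_m\rangle_{L^2(\RR)}|\;\leq\;c\,\lambda^2\,\min\bigl\{1,(n/\tau_m)^{1/3}\bigr\}\;,\qquad n,m\in\NN\;,\;\;\lambda\geq 1\;.
$$
\end{lemma}

\noindent {\bf Proof.} By Lemma~\ref{lem-Kato}, $u_n(z)=\int_0^\infty dt\,e^{\imath zt}a_n(t)$ with $\int|a_n|^2\leq c\lambda$. This settles the case $\tau_m\leq 2n$, so assume $\tau_m>2n$.

If $F(z)=\int_0^\infty dt\,e^{\imath zt}a(t)$, the integral of $|F'|^2$ over the upper half-plane equals $\pi\int dt\,t\,|a(t)|^2$. It is also the area of the image of $F$, counted with multiplicity. For $F=g_n^{(\lambda)}$ this area is at most $nL\,\pi\lambda^2/4$. The second term of $u_n$ has a kernel $e^{-t/\tau_n}a(t)$ with $\int|a|^2\leq\lambda/2$, and $te^{-2t/\tau_n}\leq n$. Hence
\begin{equation}
\label{eq-high}
\int_S^\infty dt\,|a_n(t)|^2\;\leq\;c\,\lambda^2\,\frac{n}{S}\;,\qquad S>0\;.
\end{equation}

For short times, let $\chi$ be the multiplication by $\chi_k=\max\{\tau_m-\tau_k,0\}/(\tau_m-1)$. Then $\chi_1=1$, $\chi_k=0$ for $k\geq m$, and $\|[H,\chi]\|\leq 4/\tau_m$. Let $R$ and $R_m$ be the resolvents of Lemma~\ref{lem-Kato} for $D=H$ and $D=H^m_{Z_m}$. These two operators agree on the range of $\chi$, so that $\chi R\psi=R_m\psi+R_m[H,\chi]R\psi$. Combining this with the first resolvent identity gives
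$$
u_m(z)\;=\;-\,\langle R_m(z)^*\psi,[H,\chi]R(z)\psi\rangle\;-\;\frac{\imath}{\tau_m}\,\langle R(z+\imath/\tau_m)^*\psi,R(z)\psi\rangle\;.
$$
Lemma~\ref{lem-Kato}(iii) implies $\int dE\,|u_m(E+\imath\epsilon)|^2\leq c\lambda/(\tau_m\epsilon)^2$. Plancherel's theorem with $\epsilon=1/S$ shows
\begin{equation}
\label{eq-low}
\int_0^Sdt\,|a_m(t)|^2\;\leq\;c\,\lambda\,\frac{S^2}{\tau_m^2}\;.
\end{equation}
Now split $\langle u_n,u_m\rangle=2\pi\int\overline{a_n}\,a_m$ at $S=n^{1/3}\tau_m^{2/3}$, and apply the Cauchy-Schwarz inequality with \eqref{eq-high} and \eqref{eq-low}. \hfill $\Box$

\vspace{.2cm}

The second lemma removes the truncation, uniformly in $n$. The exponent of the logarithm matters, since the bound will be summed over a geometric sequence of $\lambda$.

\begin{lemma}
\label{lem-mass}
Assume \eqref{eq-Gamma}. There are functions $\omega_M\geq 0$, $M=2,3,\ldots$, increasing almost everywhere to $\frac{1}{\pi(1+E^2)}$, such that for all $n\in\NN$ and $\lambda\geq 2$
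$$
\int dE\;\omega_M(E)\,\bigl|\,\im g_n(E)-\im g_n^{(\lambda)}(E)\,\bigr|\;\leq\;\frac{c}{(\log\lambda)^2}\;.
$$
The constant $c$ depends only on $M$ and $\Gamma$.
\end{lemma}

\noindent {\bf Proof.} {\it Step 1: comparison of $g_n$ with $g$.} Let $\im z>0$ and $\phi=(H-z)^{-1}\psi$. The restriction $\phi'$ of $\phi$ to the first $n$ sites solves $(H^n_{Z_n}-z)\phi'=\psi-\pi_nY_n^{1/2}X_n^*\phi$. With $R=(H^n_{Z_n}-z)^{-1}$ it follows that $g_n-g=\langle Y_n^{1/2}\pi_n^*R^*\psi,X_n^*\phi\rangle$. By \eqref{eq-ImR},
$$
|g_n-g|^2\;\leq\;\im g_n\;\|X_n^*\phi\|^2\;.
$$
Put $\Theta=(H-\imath)^{-1}X_n$. Then $X_n^*\phi=\Theta^*\psi+(z+\imath)\Theta^*\phi$. Since $|1-\imath g|\geq 1$,
$$
\frac{\|X_n^*\phi\|^2}{|1-\imath g|^2}\;\leq\;2\,\Gamma+2\,\|(z+\imath)F(z)\|^2\;,\qquad F(z)=\Theta^*(H-\imath\psi\psi^*-z)^{-1}\psi\;.
$$
By Lemma~\ref{lem-Kato}(ii), $F$ has components in $\Hh^2$ and $\int dE\,\|F(E)\|^2\leq\pi\Gamma$. Hence $\|(z+\imath)F(z)\|^2$ is bounded by the Poisson integral of its boundary values, which is at most $\Gamma$ at $z=\imath$. We conclude that there is a positive harmonic function $U_n$ on the upper half-plane with
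\begin{equation}
\label{eq-compare}
\frac{|g_n-g|^2}{\im g_n}\;\leq\;|1-\imath g|^2\,U_n\;,\qquad U_n(\imath)\;\leq\;4\,\Gamma\;.
\end{equation}

\noindent {\it Step 2: localization.} Let $B_t$ be a planar Brownian motion started at $\imath$, and $\sigma$ the time at which it hits $\RR$. Let $\omega_M(E)\,dE$ be the distribution of $B_\sigma$ restricted to the event $\{\sup_{t<\sigma}|g(B_t)|<M\}$. The harmonic function $\Re e\sqrt{g/\imath}$ dominates $\sqrt{|g|/2}$. By the maximal inequality, the probability of this event tends to $1$ as $M\to\infty$. Thus $\omega_M$ increases to the Cauchy density.

Let $\sigma_M$ be the first time at which $B_t\in\RR$ or $|g(B_t)|=M$, and set
$$
\xi\;=\;g_n(B_{\sigma_M})\;,\qquad\eta\;=\;\im\xi\;>\;0\;.
$$
The integral in the lemma is at most $\EE\,|\eta-\im\xi^{(\lambda)}|$. At points where $|g|\leq M$ and $|g_n|>2M$, \eqref{eq-compare} gives $|g_n|^2/\im g_n\leq 4(1+M)^2U_n$. Apply this at the minimum of $\sigma_M$ and the hitting time of $\{\im z=1/j\}$, and let $j\to\infty$. As $g_n$ is continuous, Fatou's lemma yields
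\begin{equation}
\label{eq-strong}
\EE\Bigl(\,\frac{|\xi|^2}{\eta}\,;\,|\xi|>2M\Bigr)\;\leq\;16\,(1+M)^2\,\Gamma\;.
\end{equation}
Furthermore, $g_n-g_n^{(\lambda)}$ is bounded and analytic. Optional stopping and \eqref{eq-trunc} give
\begin{equation}
\label{eq-mean}
\bigl|\,\EE\,(\eta-\im\xi^{(\lambda)})\,\bigr|\;\leq\;\frac{1}{\lambda}\;,\qquad\lambda\geq 1\;.
\end{equation}

\noindent {\it Step 3: a differential inequality.} A direct calculation shows $\eta-\im\xi^{(\lambda)}=p_\lambda-q_\lambda$, where
$$
p_\lambda\;=\;\eta\,\Bigl(1-\frac{\lambda^2}{|\xi+\imath\lambda|^2}\Bigr)\;\geq\;\frac{\eta\,|\xi|^2}{|\xi|^2+\lambda^2}\;,\qquad
q_\lambda\;=\;\frac{\lambda\,|\xi|^2}{|\xi+\imath\lambda|^2}\;\leq\;\frac{\lambda\,|\xi|^2}{|\xi|^2+\lambda^2}\;.
$$
Note that $p_\lambda$ decreases in $\lambda$. Using $\theta\leq\frac{\pi}{2}\sin\theta$ on $[0,\frac{\pi}{2}]$,
$$
\int_\lambda^\infty\frac{d\mu}{\mu}\;q_\mu\;\leq\;|\xi|\,\arctan\frac{|\xi|}{\lambda}\;\leq\;\min\Bigl\{\frac{|\xi|^2}{\lambda}\,,\;\frac{\pi}{2}\,\frac{|\xi|}{\sqrt{\eta}}\,\sqrt{p_\lambda}\Bigr\}\;.
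$$
Take expectations. On $\{|\xi|\leq 2M\}$ use the first bound. On the complement use the second one, together with the Cauchy-Schwarz inequality and \eqref{eq-strong}. By \eqref{eq-mean}, $\EE\,p_\mu\leq\EE\,q_\mu+1/\mu$. Therefore the decreasing function $h(s)=\EE\,p_{e^s}+e^{-s}$ satisfies
$$
I(s)\;:=\;\int_s^\infty ds'\,h(s')\;\leq\;c_0\,\sqrt{h(s)}\;,\qquad s\geq 0\;,
$$
with $c_0$ depending only on $M$ and $\Gamma$. This says $(1/I)'\geq c_0^{-2}$, so $I(s)\leq c_0^2/s$. By monotonicity, $h(s)\leq\frac{2}{s}I(s/2)\leq 4c_0^2/s^2$. Finally, again by \eqref{eq-mean},
$$
\EE\,|\eta-\im\xi^{(\lambda)}|\;\leq\;\EE\,p_\lambda+\EE\,q_\lambda\;\leq\;2\,h(\log\lambda)\;,
$$
which completes the proof. \hfill $\Box$

\vspace{.2cm}

A {\it summation method} is a sequence of finitely supported probability vectors $w^N=(w^N_n)_{n\in\NN}$ with $\lim_Nw_n^N=0$ for each $n$. For a probability vector $w$ define
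$$
\kappa(w)=\sup_{m\in\NN}\sum_{m\leq n<2m}w_n\;,\qquad
\delta(w)=\sum_{n,m}w_nw_m\,\min\Bigl\{1,\frac{n}{\tau_m},\frac{m}{\tau_n}\Bigr\}^{1/3}\;.
$$
If the $T_n$ are bounded, then $\tau_m\geq m/c$. Grouping the $m\geq n$ into the blocks $[2^jn,2^{j+1}n)$ then shows
\begin{equation}
\label{eq-deltakappa}
\delta(w)\;\leq\;c\,\kappa(w)\;.
\end{equation}

\begin{proposi}
\label{prop-conv}
Assume \eqref{eq-Gamma} and let $F_n(E)=\frac{1}{\pi}\,\im\,\pi_1^*(H^n_{Z_n}-E)^{-1}\pi_1$.

\noindent {\rm (i)} For each $\varepsilon>0$ there is a Borel set $\Omega$ with $|\RR\setminus\Omega|<\varepsilon$ such that, on every bounded part of $\Omega$, the $F_n$ are uniformly integrable and converge to $f$ weakly in $L^1$.

\noindent {\rm (ii)} If $(w^N)$ is a summation method with $\delta(w^N)\to 0$, then $\sum_nw^N_nF_n\to f$ in measure. If $(\log\delta(w^N))^{-2}$ is summable over large $N$, the convergence holds almost everywhere.
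\end{proposi}

\noindent {\bf Proof.} By polarization it suffices to treat $v^*F_nv=\frac{1}{\pi}\im g_n$ for finitely many unit vectors $v$.

(i) Choose $\Omega$ so that, on each bounded part $\Omega'$ and for each of these $v$, the function $g(E+\imath 0)$ is bounded and some $\omega_M$ is bounded away from zero. By Lemma~\ref{lem-mass}, the distance in $L^1(\Omega')$ between $\im g_n$ and $\im g_n^{(\lambda)}\in[0,\lambda]$ tends to zero as $\lambda\to\infty$, uniformly in $n$. This gives uniform integrability. For fixed $\lambda$, the $g_n^{(\lambda)}$ are bounded in $\Hh^2$ and converge pointwise in the upper half-plane, so they converge to $g^{(\lambda)}$ weakly in $L^2(\RR)$. By \eqref{eq-trunc}, $g^{(\lambda)}\to g$ uniformly on $\Omega'$, and the claim follows.

(ii) Let $\lambda=\lambda_N=\delta(w^N)^{-1/4}$ and
$$
r_N(E)\;=\;\sum_nw_n^N\,\bigl(\im g_n(E)-\im g^{(\lambda)}(E+\imath/\tau_n)\bigr)\;.
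$$
By Lemma~\ref{lem-orth}, $\|\sum_nw_n^Nu_n\|^2\leq c\lambda^2\delta(w^N)=c\lambda^{-2}$. Together with Lemma~\ref{lem-mass}, this gives for large $N$
$$
\int dE\;\omega_M\,|r_N|\;\leq\;\frac{c}{(\log\lambda)^2}+\frac{c}{\lambda}\;\leq\;\frac{c}{(\log\delta(w^N))^2}\;.
$$
As $M$ is arbitrary, $r_N\to 0$ in measure, and almost everywhere under the summability condition. Next, $\delta(w^N)\to 0$ forces $\tau_n\to\infty$. So for almost every $E$ the sequence $g(E+\imath/\tau_n)$ converges to the finite value $g(E+\imath 0)$. At such $E$, \eqref{eq-trunc} shows that $\sum_nw_n^N\,\im g^{(\lambda_N)}(E+\imath/\tau_n)\to\pi\,v^*f(E)v$. \hfill $\Box$

\vspace{.2cm}

\noindent {\bf Proof} of Theorem~\ref{theo-main}. Take $Z_n=\imath\one$, so that $F_n=f_n$. Let $w_n^N$ be proportional to $1/n$ for $n\leq N$. Then $\delta(w^N)\leq c/\log N$ by \eqref{eq-deltakappa}. For $\theta>1$, Proposition~\ref{prop-conv}(ii) therefore gives \eqref{eq-main} almost everywhere along $N_j=\lceil\exp(\theta^j)\rceil$. The sums $\sum_{n\leq N}v^*f_nv/n$ increase with $N$, and $\log N_{j+1}/\log N_j\to\theta$. Hence the lower and upper limits of $\frac{1}{\log N}\sum_{n\leq N}v^*f_nv/n$ lie between $\theta^{-1}v^*fv$ and $\theta\,v^*fv$. Letting $\theta\downarrow 1$ along a sequence and polarizing proves \eqref{eq-main}. For the uniform weights on $2,4,\ldots,2^K$ one has $\kappa=1/K$, and the same argument applies with $K_j=\lceil\theta^j\rceil$. \hfill $\Box$

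\vspace{.2cm}

The first consequence is a dichotomy for the Dirichlet solutions. Its first alternative is the argument of Last and Simon \cite{LS}. The second one is what Theorem~\ref{theo-main} adds.

\begin{coro}
\label{coro-mult}
Suppose that $\sup_n\|T_n\|<\infty$. For almost every $E$ and all $u\in\CC^L$,
\begin{align*}
u\in\mbox{\rm Ran}\,f(E)\quad&\Longrightarrow\quad\liminf_{N\to\infty}\;\frac{1}{\log N}\sum_{n=1}^N\frac{1}{n}\,\|\Phi_n^Eu\|^2\;<\;\infty\;,\\
u\notin\mbox{\rm Ran}\,f(E)\quad&\Longrightarrow\quad\lim_{N\to\infty}\;\frac{1}{\log N}\sum_{n=1}^N\frac{1}{n}\,\|\Phi_n^Eu\|^{-2}\;=\;0\;.
\end{align*}
Thus the $u$ for which $\Phi_n^Eu$ is bounded along some set of positive upper logarithmic density form a subspace. Its dimension is the multiplicity of the absolutely continuous spectrum at $E$.
\end{coro}

\noindent {\bf Proof.} By orthonormality, $\int dE\,\Tr(\Phi_n^Ef(E)(\Phi_n^E)^*)\leq L(1+\sup_k\|T_k\|^2)$. Fatou's lemma gives the first implication. If $u\notin\mbox{Ran}\,f(E)$, choose $v\in\ker f(E)$ with $v^*u=1$. By the Cauchy-Schwarz inequality, $\|\Phi_n^Eu\|^{-2}\leq\pi\,v^*f_n(E)v$, and \eqref{eq-main} applies. The last statement follows from Chebyshev's inequality. \hfill $\Box$

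\begin{coro}
\label{coro-TV}
Suppose that $\sup_n\|T_n\|<\infty$, and let $\overline{f}_N=\frac{1}{\log N}\sum_{n\leq N}\frac{1}{n}f_n$. For every interval $J$ whose endpoints are not eigenvalues,
$$
\lim_{N\to\infty}\;\int_JdE\;\|\overline{f}_N(E)-f(E)\|_{\rm tr}\;=\;\Tr\,\rho_{\rm s}(J)\;.
$$
In particular, $\overline{f}_N\,dE\to\rho$ in total variation on $J$ if and only if $\rho_{\rm s}(J)=\nul$.
\end{coro}

\noindent {\bf Proof.} For $X=\overline{f}_N-f$ one has $\|X\|_{\rm tr}=\Tr X+2\,\Tr X_-$, where the negative part obeys $\Tr X_-\leq\Tr f$. The integral of $\Tr X$ tends to $\Tr\,\rho_{\rm s}(J)$ by the weak convergence recalled after \eqref{eq-fn}. That of $\Tr X_-$ tends to zero by Theorem~\ref{theo-main} and dominated convergence. \hfill $\Box$

\section{Optimality of the summation method}

In view of the Fej\'er-Lebesgue theorem, one would like to replace the logarithmic means by Ces\`aro means. For matrix entries this is impossible, even in measure.

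\begin{theo}
\label{theo-sharp}
Let $L\geq 2$ and let $(w^N)$ be a summation method. The following are equivalent:

\noindent {\rm (i)} $\kappa(w^N)\to 0$.

\noindent {\rm (ii)} $\sum_nw_n^Nf_n\to f$ in measure for every $H$ with $\sup_n\|T_n\|<\infty$.

\noindent If {\rm (i)} fails, as it does for the Ces\`aro means, there is a bounded $H$ with real entries for which $\sum_nw_n^Nf_n$ has no limit in measure.
\end{theo}

\noindent {\bf Remark 3} The implication from (i) to (ii) also holds for $L=1$. We do not decide whether Ces\`aro means converge in that case.

\vspace{.2cm}

The counterexample is a free chain folded into a strip of width two. The folding is invisible for the half-line operator. However, every truncation within a long range of sites produces one and the same echo.

\vspace{.2cm}

\noindent {\bf Proof.} That (i) implies (ii) follows from \eqref{eq-deltakappa} and Proposition~\ref{prop-conv}(ii). Now suppose that (i) fails. By Proposition~\ref{prop-conv}(i), the only possible limit in measure is $f$, so it suffices to exclude this limit. Taking direct sums with free chains, we may assume $L=2$.

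\vspace{.1cm}

\noindent {\it Step 1: choice of the scales.} There are $\gamma>0$ and $N_k,m_k\to\infty$ such that $w^{N_k}$ gives weight at least $\gamma$ to $[m_k,\frac{4}{3}m_k]$. By the pigeonhole principle there are integers $p_k\in[0.9\,m_k,m_k)$ and $q_k\in[1.4\,m_k,1.5\,m_k]$ whose weights under $w^{N_k}$ tend to zero. Put $d_k=q_k-p_k$ and $J_k=(p_k-d_k,q_k]\subset(0.3\,m_k,1.5\,m_k]$. After passing to a subsequence, the $J_k$ are disjoint, do not contain $1$, and the weight under $w^{N_k}$ of
$$
{\cal E}_k\;=\;\{p_k,q_k\}\,\cup\,\bigcup_{j\neq k}J_j
$$
tends to zero.

\vspace{.1cm}

\noindent {\it Step 2: the folded chain.} Label the basis vectors by $(n,1)$ and $(n,2)$, and let $\psi=(1,1)$. For each $k$, suppressing this index, set
$$
x=(p,1)\,,\quad y=(p+1,1)\,,\quad a_j=(p+1-j,2)\,,\quad b_j=(p+j,2)\,,\qquad j=1,\ldots,d\,.
$$
Let $H^0$ be the real symmetric operator with the following non-zero entries:
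\begin{itemize}
\item $1$ between $(n,1)$ and $(n+1,1)$, except between $x$ and $y$;
\item $1$ between $a_j$ and $a_{j+1}$, and between $b_j$ and $b_{j+1}$;
\item $2^{-1/2}$ for the pairs $(x,a_1)$, $(x,b_1)$, $(y,a_1)$, and $-2^{-1/2}$ for $(y,b_1)$;
\item the diagonal entries $1$ at $a_d$ and $-1$ at $b_d$.
\end{itemize}
It is block tridiagonal, although some $T_n$ are singular. On the orthonormal vectors
$$
x\,,\;\;\frac{a_1+b_1}{\sqrt{2}}\,,\ldots,\frac{a_d+b_d}{\sqrt{2}}\,,\;\frac{a_d-b_d}{\sqrt{2}}\,,\ldots,\frac{a_1-b_1}{\sqrt{2}}\,,\;\;y
$$
it acts by unit hopping between neighbors in this list. So on the cyclic subspace of $\psi$ it is the free half-line Jacobi matrix. Let $g^0$ and $g_n^0$ be the Green functions of $H^0$ and of its truncations with $Z=\imath\one$.

A free chain of $j$ sites with scalar boundary condition $Z$ has the Green function $\varphi^j(Z)$ at its first site, where $\varphi^j$ is the $j$th iterate of $\varphi(Z)=-1/(E+Z)$. For $|E|<2$, the map $\varphi$ fixes $\nu=\frac{1}{2}(-E+\imath\sqrt{4-E^2})$, and $g^0(E+\imath 0)=\nu$. In the coordinate $\zeta(Z)=(Z-\nu)/(Z-\overline{\nu})$ it is the multiplication by $\nu^2$, a number of modulus one. From now on $|E|$ is small, and all error terms are uniform in $n$ and $k$. As $\zeta(\imath)=O(E)$, one has $\varphi^j(\imath)=\imath+O(E)$ for all $j$.

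If $n$ lies in none of the intervals $[p_j,q_j]$, the truncation cuts the free chain at a single site. Hence
\begin{equation}
\label{eq-noecho}
g_n^0(E)\;=\;\imath+O(E)\;.
\end{equation}
Now let $p<n<q$. The chain of the $a_j$ is intact and has Green function $\alpha=\varphi^d(-1)\in\RR\cup\{\infty\}$, so $\zeta(\alpha)=\nu^{2d+1}$. The chains starting at $b_1$ and at $y$ are both cut and have Green function $\beta=\varphi^{n-p}(\imath)=\imath+O(E)$. Taking Schur complements, the three chains impose at $x$ the boundary condition
$$
\Sigma\;=\;\frac{1}{2}\,\binom{1}{1}^*
\begin{pmatrix}\alpha^{-1}-\beta/2&\beta/2\\ \beta/2&\beta^{-1}-\beta/2\end{pmatrix}^{-1}
\binom{1}{1}\;=\;\frac{\alpha+\beta-2\alpha\beta^2}{2-\beta^2-\alpha\beta}\;.
$$
For $\beta=\imath$ this gives $\frac{\Sigma-\imath}{\Sigma+\imath}=\frac{1}{2}\,\frac{\alpha-\imath}{\alpha+\imath}$. The dependence on $\beta$ near $\imath$ is Lipschitz, uniformly in $\alpha$. Thus $\zeta(\Sigma)=\frac{1}{2}\nu^{2d+1}+O(E)$. If $x$ is the $D$th site of the unfolded chain, then $g_n^0=\varphi^D(\Sigma)$, and so
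\begin{equation}
\label{eq-echo}
g_n^0(E)\;=\;\imath\;\frac{2+\vartheta_k}{2-\vartheta_k}+O(E)\;,\qquad\vartheta_k=\nu^{2D+2d+1}\;,\qquad p_k<n<q_k\;.
\end{equation}
The main term does not depend on $n$, and its imaginary part is at least $2$ if $\Re e\,\vartheta_k\geq\frac{7}{8}$. Let $I=[-\epsilon,\epsilon]$ with $\epsilon$ small compared to $\gamma$. As $k\to\infty$, the phase $\vartheta_k(E)$ equidistributes for $E\in I$, and $\frac{1}{\pi}\arccos\frac{7}{8}>\frac{1}{7}$. By \eqref{eq-noecho} and \eqref{eq-echo}, for all large $k$,
\begin{equation}
\label{eq-excess}
\sum_{n\notin{\cal E}_k}w_n^{N_k}\,\im g_n^0(E)\;\geq\;1+\frac{3\gamma}{4}
\end{equation}
on a subset of $I$ of measure at least $|I|/7$. Moreover, $|g_n^0|\leq 4$ on $I$ for $n\notin{\cal E}_k$.

\vspace{.1cm}

\noindent {\it Step 3: making the $T_n$ invertible.} Let $H=H^0+W$, where $W$ puts small positive summable weights on all missing bonds between $(n,2)$ and $(n+1,2)$. Then all $T_n$ are invertible. Let $\Delta_n=|g_n^{(1)}-(g_n^0)^{(1)}|$, and define $\Delta_\infty$ in the same way from $g$ and $g^0$. Insert the singular value decomposition of $W$, or of its truncation, into the second resolvent identity. Lemma~\ref{lem-Kato}(ii) then gives
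$$
\int dE\;\Delta_n(E)\;\leq\;\pi\,\|W\|_{\rm tr}\;,\qquad n\in\NN\cup\{\infty\}\;.
$$
If $|g_n^0|\leq 4$ and $\Delta_n\leq\frac{1}{10}$, inverting \eqref{eq-trunc} shows $|g_n-g_n^0|\leq 50\,\Delta_n$, and likewise for $g$ and $g^0$. Since $\im g_n\geq 0$, it follows that $\im g_n\geq\im g_n^0-50\,\Delta_n$ on $I$ for all $n\notin{\cal E}_k$, whatever the size of $\Delta_n$.

Choose $\|W\|_{\rm tr}$ small in terms of $\gamma$ and $\epsilon$. By Chebyshev's inequality, both $\sum_nw_n^{N_k}\Delta_n$ and $\Delta_\infty$ are then at most $\gamma/200$ outside a set of measure $|I|/14$. Recall that $\im g^0\leq 1$. With \eqref{eq-excess}, we obtain for all large $k$
$$
\sum_nw_n^{N_k}\,\im g_n(E)\;\geq\;1+\frac{\gamma}{2}\;\geq\;\im g(E+\imath 0)+\frac{\gamma}{4}
$$
on a subset of $I$ of measure at least $|I|/14$. So the means do not converge to $f$ in measure. \hfill $\Box$

\section{General limit point operators}

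For the densities $f_n$, the bound on $T_n$ cannot be dropped, however one averages over $n$.

\begin{proposi}
\label{prop-unbounded}
For every summation method there is a limit point operator with $L=1$ such that $f\geq c>0$ almost everywhere on $(-1,1)$, while $\sum_nw_n^Nf_n\to 0$ in measure on $(-1,1)$ along a subsequence.
\end{proposi}

\noindent {\bf Proof.} Let $V_n=0$. The vectors $\Phi_n^E$ obey $\Phi_n^E=\Tt(T_n)\Phi_{n-1}^E$. Here, for $a>0$,
$$
\Tt(t)=\begin{pmatrix}E/t&-t\\ 1/t&0\end{pmatrix},\qquad
\Qq_s=\begin{pmatrix}s&-1\\ 1&0\end{pmatrix},\qquad
\Dd=\begin{pmatrix}a^{1/2}&0\\ 0&a^{-1/2}\end{pmatrix}
$$
satisfy $\Tt(\sqrt{a})=\Dd\Qq_{E/a}=\Qq_E\Dd^{-1}$ and $\Tt(a)=\Dd\Qq_{E/a}\Dd^{-1}$. Consider a block of coefficients $\sqrt{a},a,\ldots,a,\sqrt{a}$ of length $j+1$, with $j\in 4\NN$. Its transfer matrix $\Qq_E\Qq_{E/a}^j$ tends to $\Qq_E$ as $a\to\infty$. After $l$ steps, $1\leq l\leq j$, the solution is $\Dd\Qq_{E/a}^l\Phi$, where $\Phi$ is its value before the block. Both components of $\Phi$ are non-zero polynomials in $E$. Hence $f_n\to 0$ almost everywhere at these $j$ sites as $a\to\infty$.

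Build $H$ from such blocks, each preceded by one coefficient equal to $1$. Then $H$ is limit point by Carleman's condition $\sum_n1/T_n=\infty$. At stage $k$, first choose $N_k$ so that the sites already fixed contribute at most $1/k$ to $\sum_nw_n^{N_k}f_n$ on $[-1,1]$. Then choose $j$ so that the first $j$ sites of the new block cover the rest of the support of $w^{N_k}$. Finally take $a$ so large that these sites contribute at most $1/k$ outside a set of measure $1/k$, and that $\|\Qq_{E/a}^j-\one\|\leq 2^{-k}$ on $[-1,1]$. The powers of $\Qq_E$ are uniformly bounded on $[-1,1]$. So $f_n\geq c>0$ there whenever $n$ is the end of a block, and weak convergence gives $f\geq c$. \hfill $\Box$

\vspace{.2cm}

The remedy is to center the average at a boundary condition adapted to $H$. With the Christoffel-Darboux kernel $K_n(z,z')=\sum_{k\leq n}(P_k^z)^*P_k^{z'}$, set
$$
\widetilde{f}_n(E)\;=\;\frac{1}{\pi\,(1+E^2)}\,\bigl[\,K_n(E,\imath)\,K_n(\imath,\imath)^{-1}K_n(\imath,E)\,\bigr]^{-1}\;.
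$$
Densities of this form are known as maximal entropy solutions of extension problems \cite{AK}.

\begin{theo}
\label{theo-general}
Let $H$ be any limit point operator. Every increasing sequence of integers has a subsequence $(n_k)$ such that
\begin{equation}
\label{eq-general}
f(E)\;=\;\lim_{K\to\infty}\;\frac{1}{K}\,\sum_{k=1}^K\widetilde{f}_{n_k}(E)\qquad\mbox{for almost every }E\;.
\end{equation}
Under Carleman's condition $\sum_n\|T_n\|^{-1}=\infty$, this holds for every sequence with $\tau_{n_{k+1}}\geq 2n_k$. In all cases, the full sequence $\widetilde{f}_n$ converges to $f$ in the sense of Proposition~\ref{prop-conv}{\rm (i)}.
\end{theo}

\noindent {\bf Proof.} From \eqref{eq-cut} one obtains the Christoffel-Darboux identity
\begin{equation}
\label{eq-CD}
(C_n^z)^*A_n^{z'}-(A_n^z)^*C_n^{z'}\;=\;(z'-\overline{z})\,K_n(z,z')\;.
\end{equation}
Write $A=A_n^\imath$, $C=C_n^\imath$ and $K_n=K_n(\imath,\imath)\geq\one$. Then $\im(C^*A)=K_n$, so $C$ is invertible. Choose $Z_n=-(AC^{-1})^*$, for which $Y_n=(C^*)^{-1}K_nC^{-1}>\nul$. By \eqref{eq-CD},
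$$
A_n^E+Z_nC_n^E\;=\;(E+\imath)\,(C^*)^{-1}K_n(\imath,E)\;,
$$
so \eqref{eq-density} shows $F_n=\widetilde{f}_n$. Furthermore, \eqref{eq-cut} at $z=\imath$ reads $(H-\imath)^{-1}X_n=P^\imath_{\leq n}C^{-1}Y_n^{-1/2}$. The columns of this matrix are orthonormal. Thus \eqref{eq-Gamma} holds with $\Gamma=L$, and Proposition~\ref{prop-conv} applies.

The $\widetilde{f}_n$ are bounded in $L^1$, because $\int\widetilde{f}_n\,dE=\one$. By Koml\'os' theorem, the Ces\`aro means of some subsequence converge almost everywhere. On the bounded parts of the sets $\Omega$ these means are uniformly integrable and converge weakly to $f$. Hence the limit is $f$.

If $\tau_{n_{k+1}}\geq 2n_k$ for all $k$, then $\tau_{n_k}\geq 2^{k-j}n_j$ for $j<k$. So the uniform weights on $n_1,\ldots,n_K$ have $\delta\leq c/K$. Now \eqref{eq-general} follows from Proposition~\ref{prop-conv}(ii) and monotonicity, as in the proof of Theorem~\ref{theo-main}. \hfill $\Box$

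\section*{Appendix: reminder on probabilistic tools}

The following facts can be found in \cite{Dur}. Let $B_t$ be a planar Brownian motion started at $\imath$. Its hitting time $\sigma$ of $\RR$ is almost surely finite, and $B_\sigma$ has the density $\frac{1}{\pi(1+E^2)}$. Let $U$ be harmonic in the upper half-plane. If $U$ is bounded and continuous up to $\RR$, then $\EE\,U(B_{\sigma'})=U(\imath)$ for every stopping time $\sigma'\leq\sigma$. If $U\geq 0$, then $\EE\,U(B_{\sigma'})\leq U(\imath)$ for every stopping time $\sigma'<\sigma$, and one has the maximal inequality
$$
\PP\Bigl(\,\sup_{t<\sigma}U(B_t)\geq a\Bigr)\;\leq\;\frac{U(\imath)}{a}\;,\qquad a>0\;.
$$

Koml\'os' theorem \cite{Kom} states that a sequence which is bounded in $L^1$ of a probability space has a subsequence with the following property: the Ces\`aro means of each of its further subsequences converge almost everywhere, all to the same integrable function. Above it is applied successively to the matrix entries, with the Cauchy distribution on $\RR$.

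\end{document}
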